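\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\K{\mathbb K}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Integrality of Seshadri constants on abelian surfaces\\ and on products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all abelian surfaces, in any characteristic, on which every ample line bundle has an integer Seshadri constant. For a product of any number of elliptic curves, we show that all Seshadri constants are integers if and only if all of them are computed by elliptic curves. We classify these products in dimension at most four, and in dimension at most eight for curves without complex multiplication: integrality holds exactly when it holds on the product of any two factors. Some restriction is necessary, as this criterion fails for the eighth power of the supersingular curve in characteristic two.
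\end{abstract}

\section*{Introduction}

Let $X$ be an abelian variety and $L$ an ample line bundle on $X$. The \emph{Seshadri constant} of $L$ is the same at all points, and it is given by
\[
 \eps(L)=\inf\Big\{\frac{L\cdot C}{\mult_0C}\ \Big|\ C\subset X \text{ irreducible curve through }0\Big\}.
\]
On complex abelian surfaces this number is rational \cite{BSz}, and it can be computed from the N\'eron--Severi lattice \cite{Sch3}. We ask for which $X$ it is an \emph{integer} for every $L$.

For products of two complex elliptic curves the answer is known. Bauer and Schulz \cite{BSc} showed that all Seshadri constants on $E\times E$ are integers when $\End(E)$ is $\Z$, $\Z[i]$ or $\Z[\omega]$, where $\omega$ is a primitive cube root of unity. Bauer, Grimm and Schmidt \cite{BGS} excluded all other self-products. They also proved that integrality on a complex abelian surface forces each $\eps(L)$ to be $\sqrt{L^2}$ or the degree of an elliptic curve. Schmidt \cite[Thm.~1]{Sch1} found that for isogenous curves $E_1,E_2$ without complex multiplication, integrality holds on $E_1\times E_2$ precisely when there is an isogeny $E_1\to E_2$ of degree $1$ or $2$. His thesis \cite{Sch2} also answers the question for products of Picard number four.

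Our first result removes the assumption that the surface is a product, as well as the assumption on the characteristic.

\begin{introtheorem}\label{thm1}
All Seshadri constants on an abelian surface $X$ are integers if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\NS(X)=\Z H$, and $H^2$ is a perfect square.
\item[\rm(b)] There is an isogeny $E_1\times E_2\to X$ of degree $1$ or $2$, where $E_1$ and $E_2$ are non-isogenous elliptic curves.
\item[\rm(c)] $X\cong E_1\times E_2$, where $\Hom(E_1,E_2)=\Z\varphi$ and $\deg\varphi\in\{1,2\}$.
\item[\rm(d)] $X\cong E\times E$, where $\End(E)$ is $\Z[i]$ or $\Z[\omega]$.
\item[\rm(e)] The characteristic is $2$ and $X\cong E\times E$, where $E$ is the supersingular curve $y^2+y=x^3$.
\end{enumerate}
In cases {\rm(b)--(e)} all Seshadri constants are computed by elliptic curves.
\end{introtheorem}

In particular, from Picard number three on, integrality forces the surface to split. The proof turns the question into a covering problem: for isogenous $E_1$ and $E_2$, integrality holds on $E_1\times E_2$ if and only if the lattice $\Hom(E_1,E_2)$, with the degree form, has covering radius at most $1/\sqrt2$.

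Our second result extends the theorems of \cite{BSc,BGS,Sch1} to more than two factors.

\begin{introtheorem}\label{thm2}
Let $X=E_1\times\dots\times E_g$ be a product of elliptic curves, and consider the following conditions:
\begin{enumerate}
\item[\rm(i)] All Seshadri constants on $X$ are integers.
\item[\rm(ii)] All Seshadri constants on $X$ are computed by elliptic curves.
\item[\rm(iii)] For all $j\ne j'$, all Seshadri constants on $E_j\times E_{j'}$ are integers.
\end{enumerate}
For every $g$, conditions {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. All three are equivalent if each isogeny class of curves with $\End=\Z$ contains at most eight of the factors, and each other isogeny class contains at most four.
\end{introtheorem}

For instance, let $E_1,\dots,E_g$ be isogenous curves with $\End(E_j)=\Z$, and let $g\le8$. Then all Seshadri constants on their product are integers if and only if it has the form $E^a\times E'^{\,b}$ with $a,b\ge0$, where $E$ and $E'$ are related by an isogeny of degree $2$. The ``only if'' part holds for all $g$.

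The arguments for surfaces rest on intersecting two curves, and they are not available for $g\ge3$. We use instead that integrality of $\eps$ forces integrality of its derivatives, a principle that goes back to Thurston \cite{Th}. We combine this with an inequality for pairs of quadratic forms, of the kind used by Barnes and Cohn \cite{BC} and by Kitaoka \cite[Ch.~7]{Ki}.

One would like to drop the bounds in Thm.~\ref{thm2}, so that integrality is always decided by pairs of factors. In general this is impossible.

\begin{introtheorem}\label{thm3}
Let $E$ be the supersingular elliptic curve in characteristic $2$. All Seshadri constants on $E^g$ are integers if $g\le4$. If $g\ge8$, then $E^g$ carries an ample line bundle whose Seshadri constant is not an integer.
\end{introtheorem}

The example comes from the Mordell--Weil lattice of rank $32$ constructed by Elkies \cite{El}. We do not decide the cases $g=5,6,7$ of Thm.~\ref{thm3}, nor whether (iii) implies (i) in all dimensions in characteristic zero.

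The ground field $k$ is algebraically closed of arbitrary characteristic. An \emph{elliptic curve on $X$} is an abelian subvariety of dimension one, and $\rho(X)$ is the Picard number.

\section{Preliminaries}

The definition of $\eps(L)$ makes sense for every ample class $L\in\NS(X)_\R$. As in \cite{Sch1} we put
\[
 \eps^*(L)=\min\{L\cdot N\mid N\subset X\text{ elliptic curve}\},
\]
with $\eps^*=\infty$ if $X$ contains no elliptic curve. The minimum exists, because only finitely many numerical classes of curves have $L$-degree below a given bound. We have $0<\eps\le\eps^*$, and $\eps(L)$ is \emph{computed by an elliptic curve} if $\eps(L)=\eps^*(L)$. The functions $\eps$ and $\eps^*$ (if finite) are homogeneous and concave on the ample cone, hence continuous. On a surface one has $\eps(L)\le\sqrt{L^2}$. See \cite[Sects.~1.4 and~5.1]{La} for these facts.

Let $f:C\to X$ be a non-constant morphism from a smooth irreducible projective curve. The divisor $f^{-1}(0)$ has degree $\deg(C\to f(C))\cdot\mult_0f(C)$, and therefore
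\begin{equation}\label{eq:branch}
 \deg f^*L\ \ge\ \eps(L)\cdot\deg f^{-1}(0).
\end{equation}
For a homomorphism $w:X\to E$ to an elliptic curve we write $D_w$ for the class of $w^*\mathcal O_E(0)$.

\begin{lemma}\label{lem:basic}
{\rm(a)} For every irreducible curve $C\subset X$, either $D_w\cdot C=0$ or $D_w\cdot C\ge\mult_0C$.

{\rm(b)} On a product $X_1\times X_2$ one has $\eps(L_1\boxtimes L_2)=\min\{\eps(L_1),\eps(L_2)\}$. In particular, if all Seshadri constants on $X_1\times X_2$ are integers, then so are those on $X_1$.
\end{lemma}

\begin{proof}
Let $f$ be the normalization of an irreducible curve $C$. If $p$ is a homomorphism that does not contract $C$, then $(p\circ f)^{-1}(0)\ge f^{-1}(0)$. Taking $p=w$ gives (a). Taking for $p$ one of the two projections and using \eqref{eq:branch} gives ``$\ge$'' in (b). The reverse inequality comes from the curves in the two factors. For the last statement, choose $L_2$ with $\eps(L_2)\ge\eps(L_1)$.
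\end{proof}

The next lemma is a local version of Thurston's theorem on norms with integer values on a lattice \cite{Th}.

\begin{lemma}\label{lem:derivative}
Suppose that all Seshadri constants on $X$ are integers. If $\eps$ is differentiable at an ample class $L\in\NS(X)_\R$, then its derivative $\ell$ at $L$ takes integer values on $\NS(X)$.
\end{lemma}

\begin{proof}
As $n\to\infty$ we have $\eps(nL+R)=n\,\eps(L+R/n)=n\,\eps(L)+\ell(R)+o(1)$, uniformly for $R$ in a bounded set. Choose $L_n\in\NS(X)$ at bounded distance from $nL$, and let $D\in\NS(X)$. For large $n$ both $L_n$ and $L_n+D$ are ample, and the integers $\eps(L_n+D)-\eps(L_n)$ converge to $\ell(D)$.
\end{proof}

\section{Integrality of Seshadri constants on abelian surfaces}

In this section $X$ is an abelian surface. Recall that its ample cone is one of the two components of $\{L^2>0\}$. If $N\neq N'$ are elliptic curves on $X$, then addition $N\times N'\to X$ is an isogeny of degree $N\cdot N'$.

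We first reduce integrality to a condition on elliptic curves. Over $\mathbb C$ the following statement is essentially contained in \cite[Thm.~2]{BGS}, \cite[Prop.~1]{St} and the proof of \cite[Thm.~4.5]{BSc}. To cover all characteristics, we replace the Kummer surface argument of \cite{BGS} by the well-known inequality \eqref{eq:adj} below (cf.~\cite{BF}).

\begin{proposition}\label{prop:criterion}
If $\NS(X)=\Z H$, then all Seshadri constants on $X$ are integers if and only if $H^2$ is a perfect square. If $\rho(X)\ge2$, then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] All Seshadri constants on $X$ are integers.
\item[\rm(ii)] $\eps^*(L)\le\sqrt{L^2}$ for every ample class $L\in\NS(X)_\R$.
\item[\rm(iii)] $\eps=\eps^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be an irreducible curve through $0$ that is not elliptic, and put $m=\mult_0C$. Its geometric genus is at least $2$, so adjunction gives
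\begin{equation}\label{eq:adj}
 C^2\ge m(m-1)+2 .
\end{equation}
In particular $C$ is ample. Consider the condition
\begin{equation}\tag{$*$}
 C^2\ge m^2\quad\text{for all such curves }C.
\end{equation}
If $(*)$ holds, then $L\cdot C/m\ge\sqrt{L^2}$ by the Hodge index theorem, and hence
\begin{equation}\label{eq:min}
 \eps(L)=\min\{\eps^*(L),\sqrt{L^2}\}\quad\text{for all ample }L\in\NS(X)_\R.
\end{equation}
Suppose that $(*)$ fails for $C$. Every other irreducible curve $C'$ satisfies $C\cdot C'\ge m\mult_0C'$, so $\eps(\mathcal O_X(C))=C^2/m$. By \eqref{eq:adj} this number lies strictly between $m-1$ and $m$. Thus integrality implies $(*)$.

Let $\NS(X)=\Z H$ with $H$ ample. Then $\eps^*=\infty$, so integrality implies that $\eps(H)=\sqrt{H^2}$ is an integer. Conversely, if $H^2$ is a square, then each $C^2$ is a square greater than $(m-1)^2$. So $(*)$ holds, and \eqref{eq:min} gives integrality.

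Now let $\rho(X)\ge2$. If (i) holds and (ii) fails, then by \eqref{eq:min} we have $\eps(L)=\sqrt{L^2}$ on a non-empty open cone. The derivatives $D\mapsto L\cdot D/\sqrt{L^2}$ at the points of this cone are uncountably many distinct linear forms, which contradicts Lemma~\ref{lem:derivative}. If (ii) holds, then for every $C$ as above there is an elliptic curve $N$ with $m\le C\cdot N\le\sqrt{C^2}$. So $(*)$ holds, and \eqref{eq:min} gives (iii). Clearly (iii) implies (i).
\end{proof}

The splitting of $X$ will come from the boundary of the region $\{L\cdot N\le\sqrt{L^2}\}$, which has to be covered by the regions of the other elliptic curves.

\begin{lemma}\label{lem:boundary}
Suppose that $\rho(X)\ge3$ and that all Seshadri constants on $X$ are integers. Let $N\subset X$ be an elliptic curve, and put
\[
 S=\{L\in\NS(X)_\R\mid L^2=1,\ L\cdot N=1\}.
\]
For every $L\in S$ there is an elliptic curve $N'$ with $N\cdot N'=1$ and $L\cdot N'\le1$. In particular, $X$ is a product of two elliptic curves.
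\end{lemma}

\begin{proof}
The set $S$ consists of ample classes. It maps homeomorphically onto the affine space $\{L\cdot N=1\}/\R N$, which has dimension $\rho(X)-2\ge1$.

Let $L\in S$. For $0<t\le\frac14$ the class $L_t=L-tN$ is ample, with $L_t^2=1-2t$. By Prop.~\ref{prop:criterion} there is an elliptic curve $N_t$ with
\[
 L_t\cdot N_t\le\sqrt{1-2t}<1=L_t\cdot N .
\]
Thus $N_t\ne N$. Since $L_{1/4}\cdot N_t\le L_t\cdot N_t<1$, the curves $N_t$ lie in finitely many classes. Letting $t\to0$, we find an elliptic curve $N'\ne N$ with $L\cdot N'\le1$. The Hodge index theorem gives
\[
 2\,N\cdot N'=(N+N')^2\,L^2\le\big(L\cdot(N+N')\big)^2\le4 .
\]
So either $N\cdot N'=1$, or equality holds throughout and $L=\frac12(N+N')$.

This proves the assertion outside a countable subset of $S$, hence on a dense subset. The function $L\mapsto\min\{L\cdot N'\mid N\cdot N'=1\}$ is concave and therefore continuous on the ample cone, so the assertion holds on all of $S$. Finally, $X$ does contain an elliptic curve $N$ by Prop.~\ref{prop:criterion}, and then $X\cong N\times N'$.
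\end{proof}

We turn to $X=E_1\times E_2$ with $E_1$ and $E_2$ isogenous. The degree is a positive definite quadratic form on the lattice $K=\Hom(E_1,E_2)$. The square of its covering radius is
\[
 \mu(E_1,E_2)=\max_{x\in K_\R}\ \min_{v\in K}\ \deg(x-v).
\]
Passing to dual isogenies shows that $\mu(E_1,E_2)=\mu(E_2,E_1)$.

Let $F_1=\{0\}\times E_2$ and $F_2=E_1\times\{0\}$. The elliptic curves having intersection number $1$ with $F_1$ are the graphs $\Gamma_v$ of the elements $v\in K$, and $\Gamma_u\cdot\Gamma_v=\deg(u-v)$. The class $\nabla_v=\Gamma_v-\deg(v)F_1-F_2$ depends linearly on $v$, is orthogonal to $F_1$ and $F_2$, and has square $-2\deg v$. These classes together with $F_1$ and $F_2$ generate $\NS(X)$. The real classes with $L^2=1$ and $L\cdot F_1=t>0$ are therefore
\[
 L=t\Big(F_2+\nabla_x+\big(\deg x+\tfrac1{2t^2}\big)F_1\Big),\qquad x\in K_\R,
\]
and for such a class we obtain
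\begin{equation}\label{eq:graph}
 L\cdot\Gamma_v=t\deg(x-v)+\frac1{2t}.
\end{equation}

\begin{proposition}\label{prop:covering}
Let $E_1$ and $E_2$ be isogenous. All Seshadri constants on $E_1\times E_2$ are integers if and only if $\mu(E_1,E_2)\le\frac12$.
\end{proposition}

\begin{proof}
Assume integrality. Lemma~\ref{lem:boundary} with $N=F_1$ and \eqref{eq:graph} with $t=1$ show that for every $x\in K_\R$ there is a $v\in K$ with $\deg(x-v)+\frac12\le1$.

Conversely, assume $\mu(E_1,E_2)\le\frac12$. Call an elliptic curve $N\subset X$ \emph{good} if there is an elliptic curve $N'\subset X$ with $N\cdot N'=1$ and $\mu(N',N)\le\frac12$. The curve $F_1$ is good. Let $L$ be ample with $L^2=1$, and choose a good curve $N$ for which $t=L\cdot N$ is minimal. Identify $X$ with $N'\times N$. Each graph $\Gamma_v$, for $v\in\Hom(N',N)$, is isomorphic to $N'$ and has $\Gamma_v\cdot N=1$, so it is good as well. For a suitable $v$, formula \eqref{eq:graph} now gives
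\[
 t\le L\cdot\Gamma_v\le\frac t2+\frac1{2t}.
\]
Hence $t\le1$, which is condition (ii) of Prop.~\ref{prop:criterion}.
\end{proof}

It remains to solve the covering problem. We write $\mathcal H$ for the ring of Hurwitz quaternions. For the facts on supersingular curves used below we refer to \cite[Ch.~42]{Vo}.

\begin{lemma}\label{lem:list}
Let $E_1$ and $E_2$ be isogenous. Then $\mu(E_1,E_2)\le\frac12$ if and only if either $K=\Z\varphi$ with $\deg\varphi\le2$, or $E_1\cong E_2$ and $\End(E_1)$ is one of $\Z[i]$, $\Z[\omega]$, $\mathcal H$. The ring $\mathcal H$ occurs exactly for the supersingular curve in characteristic $2$.
\end{lemma}

\begin{proof}
The rank of $K$ is $1$, $2$ or $4$. If $K=\Z\varphi$, then $\mu=\frac14\deg\varphi$.

In rank $2$, write the degree as a reduced form $ax^2+bxy+cy^2$ with integers $0\le b\le a\le c$. The covering radius is the circumradius of the triangle with squared sides $a$, $c$ and $a-b+c$, so
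\[
 \mu=\frac{ac(a-b+c)}{4ac-b^2}.
\]
If $\mu\le\frac12$, then all squared sides are at most $4\mu\le2$. This leaves
\[
 (a,b,c)=(1,0,1),\ (1,1,1),\ (1,1,2),\ (2,2,2),
 \quad\text{with}\quad \mu=\tfrac12,\ \tfrac13,\ \tfrac47,\ \tfrac23 .
\]
The first two forms represent $1$, so they occur exactly when $E_1\cong E_2$ and $\End(E_1)$ is the quadratic order of discriminant $-4$ or $-3$.

In rank $4$ the curves are supersingular in characteristic $p>0$, and $K$ has covolume $p/4$. A ball of squared radius $\frac12$ in $\R^4$ has volume $\pi^2/8$, so $\mu\le\frac12$ forces $p\le\pi^2/2<5$. For $p=2$ and $p=3$ there is only one supersingular curve. For $p=3$ its endomorphism ring is an orthogonal sum of two copies of the lattice $\Z[\omega]$, so $\mu=\frac23$. For $p=2$ it is $\mathcal H=\Z^4\cup(\frac12+\Z)^4$. If the coordinates of $x\in\R^4$ have distances $d_j\in[0,\frac12]$ from $\Z$, then the squared distances from $x$ to these two cosets add up to $\sum_j\big(d_j^2+(\frac12-d_j)^2\big)\le1$. Hence $\mu\le\frac12$.
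\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm1}]
For $\rho(X)=1$ this is Prop.~\ref{prop:criterion}. For $\rho(X)\ge3$, Lemma~\ref{lem:boundary}, Prop.~\ref{prop:covering} and Lemma~\ref{lem:list} show that integrality is equivalent to (c), (d) or (e).

Let $\rho(X)=2$. By Prop.~\ref{prop:criterion} we may assume that $X$ contains an elliptic curve. Then it contains exactly two, $N_1$ and $N_2$. They are not isogenous, and they span the nef cone. Put $n=N_1\cdot N_2$. Condition (ii) of Prop.~\ref{prop:criterion} reads
\[
 n\min\{x,y\}\le\sqrt{2nxy}\qquad\text{for all }x,y>0.
\]
This holds if and only if $n\le2$, which is (b). The last statement of the theorem is Prop.~\ref{prop:criterion}\,(iii).
\end{proof}

\section{Integrality of Seshadri constants on products of elliptic curves}

We begin by making condition (iii) of Thm.~\ref{thm2} explicit.

\begin{lemma}\label{lem:types}
Let $X$ be a product of $g\ge2$ mutually isogenous elliptic curves that satisfies condition {\rm(iii)} of Thm.~\ref{thm2}. Then $X$ is of one of the following types:
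\begin{enumerate}
\item[\rm(I)] $X=E^a\times E'^{\,b}$ with $a,b\ge0$, where $\End(E)=\Z$ and there is an isogeny $\varphi:E\to E'$ of degree $2$.
\item[\rm(II)] $X=E^g$, where $\End(E)$ is $\Z[i]$, $\Z[\omega]$ or $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Prop.~\ref{prop:covering} and Lemma~\ref{lem:list}, either $X$ is of type (II), or all factors have endomorphism ring $\Z$ and any two non-isomorphic factors are related by an isogeny of degree $2$. In the second case, three pairwise non-isomorphic factors would give an endomorphism of degree $8$, which is not a square. If all factors are isomorphic, we take $b=0$ and any isogeny $\varphi$ of degree $2$.
\end{proof}

Next we collect what we need from the geometry of numbers. For a positive definite quadratic form on a lattice of rank $n$, let $\min$ be its least non-zero value and $\det$ the determinant of its Gram matrix, normalized so that $x_1^2+\dots+x_n^2$ has determinant $1$. Its \emph{Hermite invariant} is $\min/\det^{1/n}$, and $\gamma_n$ is the largest possible value of this invariant. A \emph{Hurwitz lattice} is a lattice with an $\mathcal H$-module structure such that $c\in\mathcal H$ multiplies the form by $|c|^2$.

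\begin{lemma}\label{lem:hermite}
{\rm(a)} One has $\gamma_1=1$, $\gamma_2^2=\frac43$, $\gamma_3^3=2$, and $2\gamma_n^2\le n$ for $4\le n\le8$.

{\rm(b)} One has $\gamma_n\le n/4$ for $n\ge9$.

{\rm(c)} The Hermite invariant $\gamma$ of a Hurwitz lattice of rank $n\in\{12,16\}$ over $\Z$ satisfies $2\gamma^2\le n$.
\end{lemma}

\begin{proof}
(a) follows from the classical values $\gamma_n^n=1,\frac43,2,4,8,\frac{64}3,64,256$ for $n=1,\dots,8$ (see \cite[Ch.~1]{CS}).

(b) Blichfeldt \cite{Bl} proved that $\gamma_n\le\frac2\pi\Gamma(2+\frac n2)^{2/n}$. So it suffices to show $\Gamma(2+r)\le(\pi r/4)^r$ for $r=n/2\ge\frac92$. For $r=\frac92$ the left side is less than $288$ and the right side exceeds $293$. For $r=5$ the left side is $720$ and the right side exceeds $933$. Replacing $r$ by $r+1$ multiplies the left side by $r+2$ and the right side by $\frac\pi4(r+1)(1+\frac1r)^r\ge\frac\pi2(r+1)\ge r+2$.

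(c) In rank $12$ one has $\gamma\le2^{7/6}$, by the enumeration of perfect Hurwitz lattices due to Sigrist and Sch\"urmann (see \cite{Sm} and \cite[Sect.~4]{Va}). In rank $16$ the Barnes--Wall lattice is optimal by \cite[Thm.~4.1]{Va}, that is, $\gamma\le2^{3/2}$.
\end{proof}

Part (c) will be needed only to prove integrality on the third and fourth powers of the supersingular curve in characteristic $2$.

The following inequality is the main step. We will apply it once to the derivatives of $\eps$ and once to the Seshadri quotients of curves.

\begin{proposition}\label{prop:key}
Let $X$ be of type {\rm(I)} or {\rm(II)}, and let $\ell:\NS(X)\to\Q$ be a non-zero linear form that is non-negative on the nef cone. Assume one of the following:
\begin{enumerate}
\item[\rm(1)] $\ell$ takes integer values.
\item[\rm(2)] For every homomorphism $w$ from $X$ to an elliptic curve, $\ell(D_w)=0$ or $\ell(D_w)\ge1$. Moreover, $\dim X\le8$ in type {\rm(I)} and $\dim X\le4$ in type {\rm(II)}.
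\end{enumerate}
Then $\ell(L)\ge\eps^*(L)$ for every ample class $L\in\NS(X)_\R$.
\end{proposition}

\begin{proof}
Under either assumption every non-zero value $\ell(D_w)$ is at least $1$. We scale $L$ so that $\eps^*(L)=1$, and we have to show that $\ell(L)\ge1$.

\medskip\noindent\emph{Step 1: A trace formula.}
Put $g=\dim X$, $\K=\End(E)\otimes\R$ and $s=\dim_\R\K$, and let
\[
 M=\Hom(E,X),\qquad P=\Hom(X,E).
\]
Then $M_\R$ is a right $\K$-vector space of dimension $g$, and composition identifies $P_\R$ with its $\K$-dual. By means of $\re(wh)$ we also regard $P_\R$ as the real dual of $M_\R$. We write $M^\vee\subset P_\R$ for the lattice dual to $M$.

Sending a class $D$ to the form $h\mapsto\deg h^*D$ identifies $\NS(X)_\R$ with the space of Hermitian forms on $M_\R$. The ample classes correspond to the positive definite forms (see \cite[\S21]{Mu}). For $w\in P$ the class $D_w$ corresponds to $h\mapsto|wh|^2$, and we use this formula to define a nef class $D_w$ for all $w\in P_\R$. Put
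\[
 Q(h)=\deg h^*L,\qquad A(w)=\ell(D_w).
\]
For non-zero $h\in M$ we have $Q(h)\ge L\cdot h(E)\ge1$. The quadratic form $A$ on $P_\R$ is positive semidefinite, and $A(cw)=|c|^2A(w)$ for $c\in\K$.

Let $h_1,\dots,h_g$ be a $Q$-orthonormal $\K$-basis of $M_\R$, with dual basis $w_1,\dots,w_g$. Then $L=\sum_jD_{w_j}$. If $u_1,\dots,u_s$ is an orthonormal basis of $\K$, then the $h_ju_r$ form a real orthonormal basis of $M_\R$, with dual basis $\bar u_rw_j$. Writing $\tr(QA)$ for the trace of the product of the Gram matrices in dual bases, we get
\[
 \tr(QA)=\sum_{j,r}A(\bar u_rw_j)=s\,\ell(L).
\]
Since the ample classes span $\NS(X)_\R$ and $\ell\ne0$, this also shows that $A\ne0$.

\medskip\noindent\emph{Step 2: Rescaling.}
We define a multiple $B$ of $A$ whose values on $M^\vee$ are numbers $\ell(D_w)$, with $w$ a homomorphism from $X$ to an elliptic curve.

In type (II) we have $M^\vee=\delta P$, where $\delta=1$, $2/\sqrt{-3}$, $1+i$ for $\End(E)=\Z[i]$, $\Z[\omega]$, $\mathcal H$, respectively. We put $B=A/|\delta|^2$, so that $B(\delta w)=\ell(D_w)$.

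In type (I) we put $B=2A$. Identify $M$ with $\Z^a\oplus\Z^b$ by writing $h=(x,y\varphi)$, and identify $M^\vee$ with $\Z^a\oplus\Z^b$ accordingly. For $(u,v)\in M^\vee$, the homomorphism $w'=(u\varphi,v):X\to E'$ satisfies $\deg(w'h)=2(u\cdot x+v\cdot y)^2$. Hence $B(u,v)=\ell(D_{w'})$.

In all cases Step 1 becomes
\begin{equation}\label{eq:trace}
 \ell(L)=\kappa\tr(QB),\qquad
 \kappa=\begin{cases}2/3&\text{if }\End(E)=\Z[\omega],\\ 1/2&\text{otherwise.}\end{cases}
\end{equation}

\medskip\noindent\emph{Step 3: Removing the radical.}
Let $n\ge1$ be the rank of $B$, and let $U\subset M_\R$ be the annihilator of its radical. This is a $\K$-subspace, so $s$ divides $n$. As $B$ is rational on $M^\vee$, the lattice $M_1=M\cap U$ has rank $n$. The form $B$ descends to a positive definite form on the dual of $U$. Restriction $M^\vee\to M_1^\vee$ is surjective, so both $Q$ on $M_1$ and $B$ on $M_1^\vee$ have minimum at least $1$.

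Let $d_Q$ and $d_B$ be the determinants of these two forms. Computing with a $Q$-orthonormal basis that extends a basis of $U$, we see that $\tr(QB)$ does not change on passing to $U$. The inequality between the arithmetic and geometric means of the eigenvalues gives
\begin{equation}\label{eq:amgm}
 \tr(QB)\ge n\,(d_Qd_B)^{1/n},\qquad\text{where } d_Q,\,d_B\ge\gamma_n^{-n}.
\end{equation}

\medskip\noindent\emph{Step 4: The case $n\ge4$.}
By \eqref{eq:trace} it suffices to prove $\tr(QB)\ge2$. For $4\le n\le8$ we have $\tr(QB)\ge n/\gamma_n^2\ge2$ by Lemma~\ref{lem:hermite}\,(a).

Let $n\ge9$. Under assumption (1) the form $B$ takes integer values on $M_1^\vee$. So $2B$ has an integral Gram matrix, and $d_B\ge2^{-n}$. Then $\tr(QB)\ge n/(2\gamma_n)\ge2$ by Lemma~\ref{lem:hermite}\,(b). Under assumption (2) we must have $\End(E)=\mathcal H$ and $n\in\{12,16\}$. Both $M_1$ and $M_1^\vee$ are Hurwitz lattices, and Lemma~\ref{lem:hermite}\,(c) gives $\tr(QB)\ge2$.

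\medskip\noindent\emph{Step 5: The case $n\le3$.}
In type (II) we have $n=2$. For $\Z[\omega]$, inequality \eqref{eq:amgm} gives $\tr(QB)\ge\frac32$, which suffices as $\kappa=\frac23$. For $\Z[i]$ both lattices are square lattices, so $d_Q,d_B\ge1$ and $\tr(QB)\ge2$.

In type (I) we use in addition the sublattices
\[
 M'=\Hom(E',X)\circ\varphi=2\Z^a\oplus\Z^b\subset M,\qquad
 P=\Z^a\oplus2\Z^b=2(M')^\vee\subset M^\vee .
\]
We have $Q(h'\varphi)=2\deg h'^*L$, and $B(w)=2\ell(D_w)$ for $w\in P$. So the non-zero values of $Q$ on $M'$ and of $B$ on $P$ are at least $2$. Let $2^j$ be the index of $M_1'=M'\cap U$ in $M_1$. The image of $P$ in $M_1^\vee$ is $2(M_1')^\vee$, which has index $2^{n-j}$. Applying the definition of $\gamma_n$ to these sublattices as well, we obtain
\[
 d_Q\ge\gamma_n^{-n}\max\{1,2^{n-2j}\},\qquad d_B\ge\gamma_n^{-n}\max\{1,2^{2j-n}\}.
\]
Thus $\tr(QB)\ge n\,\gamma_n^{-2}\,2^{|n-2j|/n}$. This bound equals $2$ for $n=1$, equals $3$ for $n=2$ and $j\ne1$, and is at least $3\cdot2^{-1/3}>2$ for $n=3$.

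There remains the case $n=2$, $j=1$. Each of the two binary forms has minimum at least $1$, and minimum at least $2$ on a sublattice of index $2$. Write such a form as $\alpha x^2+\beta xy+\gamma y^2$ with $0\le\beta\le\alpha\le\gamma$. One of the vectors $(1,0)$, $(0,1)$, $(1,-1)$ lies in the sublattice, so the largest of their values satisfies $\alpha-\beta+\gamma\ge2$. Hence $\beta\le2\gamma-2$, and
\[
 4\det=4\alpha\gamma-\beta^2\ge4\alpha\gamma-\alpha(2\gamma-2)=2\alpha\gamma+2\alpha\ge4 .
\]
So $d_Q,d_B\ge1$, and again $\tr(QB)\ge2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm2}]
The implication (ii) $\Rightarrow$ (i) is clear, and (i) $\Rightarrow$ (iii) follows from Lemma~\ref{lem:basic}\,(b). In the remaining implications we may therefore assume (iii), and we have to prove (ii).

Group the factors by isogeny classes, $X=X_1\times\dots\times X_r$. There are no non-zero homomorphisms between different $X_\nu$, so $\NS(X)=\bigoplus_\nu\NS(X_\nu)$. By Lemma~\ref{lem:basic}\,(b), condition (i) passes from $X$ to each $X_\nu$, and condition (ii) holds on $X$ if it holds on each $X_\nu$. As (ii) is trivial in dimension one, Lemma~\ref{lem:types} allows us to assume that $X$ is of type (I) or (II).

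Suppose that (i) holds. Being concave, $\eps$ is differentiable on a dense subset of the ample cone. Let $\ell$ be its derivative at such a point $L$. By homogeneity $\ell(L)=\eps(L)>0$. For nef $D$ and $t\ge0$ we have $\eps(L+tD)\ge\eps(L)$, so $\ell(D)\ge0$. By Lemma~\ref{lem:derivative} the form $\ell$ takes integer values on $\NS(X)$. Now Prop.~\ref{prop:key}\,(1) gives $\eps(L)=\ell(L)\ge\eps^*(L)$. By continuity $\eps=\eps^*$ on the whole ample cone.

Suppose finally that the bounds on the number of factors hold. Let $C$ be an irreducible curve through $0$. By Lemma~\ref{lem:basic}\,(a), the form $\ell(D)=D\cdot C/\mult_0C$ satisfies assumption (2) of Prop.~\ref{prop:key}. So $L\cdot C/\mult_0C\ge\eps^*(L)$ for all ample $L$, and (ii) follows.
\end{proof}

\section{A supersingular example in dimension eight}

In this section $k$ has characteristic $2$ and $E$ is the curve $y^2+y=x^3$, so that $\End(E)=\mathcal H$. Let $C$ be the smooth projective model of
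\[
 u^2+u=t^{17}.
\]
It is a hyperelliptic curve of genus $8$ with a single point $\infty$ over $t=\infty$. We embed it in its Jacobian $(J,\Theta)$ using this point. The group $\Lambda=\Hom(J,E)$ consists of the morphisms $w:C\to E$ with $w(\infty)=0$, and we give it the inner product with $(w,w)=\deg w$.

This is one of the lattices studied by Elkies \cite{El}, and the pole order argument in the first lemma is his. We will show that $C$ gives a very singular curve on $E^8$, while the degrees of the elliptic curves on $E^8$ are governed by the dual lattice $\Lambda^\vee$.

\begin{lemma}\label{lem:ramification}
Every non-zero $w\in\Lambda$ has ramification index at least $6$ at $\infty$. In particular $\min\Lambda\ge6$.
\end{lemma}

\begin{proof}
The involution $u\mapsto u+1$ acts as $-1$ on $J$, and $-(x,y)=(x,y+1)$ on $E$. Hence $\xi=x\circ w$ and $\eta=y\circ w+u$ lie in $k(t)$. They satisfy $\eta^2+\eta=\xi^3+t^{17}$. If $e$ is the ramification index, then $\xi$ has a pole of order $e$ at $t=\infty$ as a function of $t$. For $e\le5$ the right side would have a pole of order $17$, but the poles of $\eta^2+\eta$ have even order.
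\end{proof}

\begin{lemma}\label{lem:discriminant}
The Jacobian $J$ is isogenous to $E^8$. The lattice $\Lambda$ is integral of rank $32$, and $\Lambda^\vee/\Lambda\cong(\Z/2)^{16}$.
\end{lemma}

\begin{proof}
Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$, and let $H=H^1_{\rm cris}(C/W)$. This free module of rank $16$ carries a $\sigma$-linear map $F$ with $2H\subset FH$, and a perfect alternating pairing with $\langle Fx,Fy\rangle=2\langle x,y\rangle^\sigma$. The kernel of $F$ on $H/2H=H^1_{\rm dR}(C)$ is $H^0(C,\Omega^1)$ (see \cite{Od}), which has the basis $t^{a-1}dt$, $1\le a\le8$.

Let $\zeta$ be a primitive $17$th root of unity. The automorphism $t\mapsto\zeta t$ has eigenvalues $\zeta,\dots,\zeta^8$ on $H^0(C,\Omega^1)$, and their inverses on $H^1(C,\mathcal O)$. So $H$ is the direct sum of eigenspaces $H_a$ of rank one, indexed by $a\in(\Z/17)^\times$. The space $H_a$ is dual to $H_{-a}$, and
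\[
 FH_a=2^{c_a}H_{2a},\qquad c_a=\begin{cases}1&\text{for }1\le a\le8,\\0&\text{for }9\le a\le16.\end{cases}
\]
Define $G=\bigoplus_a2^{n_a}H_a$ by the following table, whose two halves are the orbits of $a\mapsto2a$:
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc|cccccccc}
 a  &1&2&4&8&16&15&13&9&3&6&12&7&14&11&5&10\\ \hline
 c_a&1&1&1&1&0&0&0&0&1&1&0&1&0&0&1&0\\
 n_a&0&0&1&1&2&1&1&0&0&0&1&0&1&0&0&0
\end{array}
\]
One checks that $n_{4a}=n_a+c_a+c_{2a}-1$ for all $a$. This says that the $\sigma^2$-linear map $\tau=-F^2/2$ satisfies $\tau G=G$. So all slopes of $H$ equal $\frac12$, the Jacobian $J$ is isogenous to $E^8$ by \cite[Thm.~4.2]{Oo}, and $\Lambda$ has rank $32$. On each orbit of $a\mapsto4a$ some $n_a$ vanishes. Hence an element of $H$ all of whose $\tau$-iterates lie in $H$ belongs to $G$, and in particular $H^\tau=G^\tau$.

We now use Tate's theorem and its analogue for Dieudonn\'e modules \cite{WM}. For odd primes $p$ it gives $\Lambda\otimes\Z_p=\Hom(T_pJ,T_pE)$. The inner product is, up to a unit, the one induced by the two Weil pairings, so it is unimodular at $p$.

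The curve $E$ has three points over $\F_2$. So $H^1_{\rm cris}(E/W)$ has a basis $e,Fe$ with $F^2e=-2e$ and $\lambda=\langle e,Fe\rangle\in\Z_2^\times$. Therefore $w\mapsto x=w^*e$ identifies $\Lambda\otimes\Z_2$ with $H^\tau=G^\tau$, and $\lambda\deg w=\langle x,Fx\rangle$. For $\tau$-invariant $x,y\in H\otimes\Q$ we have
\[
 \langle x,Fy\rangle^\sigma=\tfrac12\langle Fx,F^2y\rangle=\langle y,Fx\rangle .
\]
Thus $\langle x,Fy\rangle$ lies in the unramified quadratic extension $W(\F_4)\otimes\Q$ of $\Q_2$, and the inner product is
\[
 (x,y)=\lambda^{-1}\operatorname{Tr}\langle x,\tfrac12Fy\rangle=-\lambda^{-1}\operatorname{Tr}\langle x,F^{-1}y\rangle .
\]
Since $k$ is algebraically closed, every $W$-lattice on which $\tau$ is bijective has a basis of $\tau$-invariant vectors. Let $G^\vee=\bigoplus_a2^{-n_{-a}}H_a$ be the dual of $G$. As $G^\tau$ is a $W(\F_4)$-module that spans $G$, the last formula shows that $\Lambda^\vee\otimes\Z_2=(FG^\vee)^\tau$, where
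\[
 FG^\vee=\bigoplus_a2^{\,c_a-n_{-a}}H_{2a}.
\]
By the table, $n_{2a}+n_{-a}-c_a$ equals $1$ on the first orbit and $0$ on the second. So $G\subset FG^\vee$, with quotient $(W/2W)^8$. The map $\tau$ is bijective on both lattices, and taking invariants gives $\Lambda\subset\Lambda^\vee$ and $\Lambda^\vee/\Lambda\cong\F_4^{\,8}$.
\end{proof}

To bound the minimum of the dual lattice we use theta series of level two, as in Quebbemann's theory of modular lattices \cite{Qu}.

\begin{lemma}\label{lem:dual}
One has $\min\Lambda^\vee\ge3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:discriminant}, both $\Lambda$ and $\Lambda'=\sqrt2\,\Lambda^\vee$ are integral of determinant $2^{16}$. Both are even, because an element $\omega\in\mathcal H$ of order three acts on them and $(v,v)=-2(v,\omega v)$. From $2\Lambda^\vee\subset\Lambda$ and Lemma~\ref{lem:ramification} we get $\min\Lambda'\ge3$, hence $\min\Lambda'\ge4$.

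The theta series $\sum_v q^{(v,v)/2}$, $q=e^{2\pi iz}$, of the two lattices are modular forms of weight $16$ for $\Gamma_0(2)$. Poisson summation gives $\theta_\Lambda(-\frac1{2z})=2^8z^{16}\theta_{\Lambda'}(z)$, and the same with $\Lambda$ and $\Lambda'$ exchanged. So $f=\theta_\Lambda-\theta_{\Lambda'}$ satisfies
\[
 f=O(q^2),\qquad f\big(-\tfrac1{2z}\big)=-2^8z^{16}f(z).
\]
It therefore vanishes to order at least $2$ at both cusps, and it also vanishes at $z=i/\sqrt2$. But $\Gamma_0(2)$ has index $3$ in the modular group, so a non-zero form of weight $16$ has only $16\cdot3/12=4$ zeros. Hence $f=0$, and $\min\Lambda'=\min\Lambda\ge6$.
\end{proof}

\begin{proposition}\label{prop:example}
There is an ample class $L\in\NS(E^8)_\Q$ with $\eps(L)\le\frac43$ and $\eps^*(L)\ge\frac32$.
\end{proposition}

\begin{proof}
The ring $\mathcal H$ is Euclidean, so $\Lambda$ is a free left $\mathcal H$-module of rank $8$. A basis defines an isogeny $\phi:J\to E^8$ through which every $w\in\Lambda$ factors. Let $L$ be the rational class with $\phi^*L=\Theta$, and let $f:C\to E^8$ be the restriction of $\phi$. Then $\deg f^*L=\Theta\cdot C=8$. By Lemma~\ref{lem:ramification} we have $f^{-1}(0)\ge6\cdot\infty$. So \eqref{eq:branch} gives $\eps(L)\le\frac86$.

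Let $N\subset E^8$ be an elliptic curve. It is supersingular, so it is the image of an embedding $h:E\to E^8$. Put $v=\phi^{-1}h\in\Hom(E,J)_\Q$. Denote adjoints with respect to the principal polarizations by a hat, so that $(w,w')=\re(w\widehat{w'})$ on $\Lambda_\Q$. Then $\hat v\in\Lambda_\Q$ is non-zero, and
\[
 L\cdot N=\deg v^*\Theta=\hat vv=(\hat v,\hat v).
\]
For every $w\in\Lambda$ we have $wv\in\mathcal H$, because $w$ factors through $\phi$. Hence
\[
 \big(w,(1+i)\hat v\big)=\re\big(wv(1-i)\big)\in\Z .
\]
This means that $(1+i)\hat v\in\Lambda^\vee$, and Lemma~\ref{lem:dual} gives $2\,L\cdot N\ge3$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm3}]
For $g\le4$ the assertion follows from Thm.~\ref{thm1}\,(e) and Thm.~\ref{thm2}. A multiple of the class in Prop.~\ref{prop:example} is an ample line bundle on $E^8$ whose Seshadri constant is not computed by an elliptic curve. By the equivalence of (i) and (ii) in Thm.~\ref{thm2}, some Seshadri constant on $E^8$ is not an integer. By Lemma~\ref{lem:basic}\,(b) the same is true on $E^g$ for every $g\ge8$.
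\end{proof}

\end{document}
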